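\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\Dgauss}{\mathcal{D}}
\newcommand{\Dcurv}{\mathcal{D}_{curv}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\gam}{\bm{\gamma}}
\newcommand{\G}{\bm{G}}
\newcommand{\dif}{\,\mathrm{d}}

\begin{document}

\title{A short proof of anisotropic Gaussian approximation in $L_2(\Rr^2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Erb, Hangelbroek and Ron proved that a bivariate function whose rearranged
curvelet coefficients decay like $n^{-\alpha}$, $\alpha>1/2$, lies within
$\mathcal{O}(N^{1/2-\alpha})$ of a mixture of $N$ Gaussians in $L_2$. We give
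a short, elementary proof. Each curvelet is an integral of Gaussians, and we
discretize this integral by the trapezoidal rule on a torus. The errors vanish
on average over the shifts of the rule. They are therefore orthogonal in the
mean, and the rate follows without any use of curvelet geometry. The full
theorem also requires the Gaussian approximants to be fixed in advance of the
target function. We obtain this from two applications of the Cauchy--Schwarz
inequality and a one-dimensional Gaussian sum.
\end{abstract}

\section{Introduction}

\subsection{The Gaussian mixture dictionary}

Let $\phi(x):=e^{-|x|^2}$ on $\Rr^2$, and let
$$\Dgauss:=\{\phi(A(\cdot-y))\mid A\in GL(2,\Rr),\ y\in\Rr^2\}.$$
An \emph{$N$-term Gaussian mixture} is a linear combination of at most $N$
members of $\Dgauss$. One would like to know whether such mixtures can compete
with systems that were designed for a particular kind of smoothness. For
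wavelets and isotropic smoothness they can, by the work of Kyriazis and
Petrushev \cite{KP} and of Hangelbroek and Ron \cite{HR}. For anisotropic
smoothness the benchmark is the curvelet frame of Cand\`es and Donoho
\cite{CD}. De Hoop, Gr\"ochenig and Romero \cite{dHGR} built curvelet-like
frames from Gaussians, but their Gaussians are modulated and so do not belong
to $\Dgauss$.

\subsection{The theorem of Erb, Hangelbroek and Ron}

The question for $\Dgauss$ itself was answered in \cite{EHR}. Write
$f\in\mathcal{C}_\alpha$ if the $n$th largest curvelet coefficient of $f$ is
at most $[f]_\alpha n^{-\alpha}$ in modulus, with $[f]_\alpha<\infty$.

\begin{theorem}[\cite{EHR}]\label{thm:rate}
Let $\alpha>1/2$. For every $f\in\mathcal{C}_\alpha$ and $N\ge1$, some
$N$-term Gaussian mixture is within $C[f]_\alpha N^{1/2-\alpha}$ of $f$ in
$L_2(\Rr^2)$. The constant $C$ depends on neither $f$ nor $N$.
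\end{theorem}

The main result of \cite{EHR}, Theorem \ref{thm:main} below, says more: the
rate is attained by replacing each leading curvelet of $f$ with a mixture that
was chosen without knowledge of $f$ or $\alpha$. We prove both statements.

The difficulty is that about $N$ curvelets are replaced, each at the cost of an
error $\mathcal{O}(N^{-\alpha})$. These errors must add up as orthogonal
vectors do, since the triangle inequality loses a factor $\sqrt N$. The only
earlier proof we know of, that of \cite{EHR}, shows that the normalized errors
form a Bessel system. It analyzes a truncated semi-discrete convolution on the
Fourier side, invokes a dual Gramian criterion for generalized shift invariant
systems, and verifies the criterion by a sector decomposition and an overlap
count adapted from \cite{dHGR}.

\subsection{The present approach}

We use none of these tools. Two observations take their place.

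\textbf{The errors can be given mean zero.} The substitution $y=\tan\pi t$
turns the integral of a Schwartz function into that of a smooth periodic
function. The trapezoidal rule then has errors of arbitrarily high order,
needs no truncation, and is exact on average over its shifts. With an
independent shift for each curvelet, the cross terms between the errors
average to zero. This proves Theorem \ref{thm:rate}, with no Bessel property
of the errors.

\textbf{The errors have a common factor.} Apart from the four coarsest scales,
the error for each generator is the convolution of one explicit filter with a
small, localized function. Cauchy--Schwarz separates the two factors, and what
remains is a sum of values of a Gaussian. This allows all shifts to be zero,
and proves Theorem \ref{thm:main}.

Several ingredients are borrowed. The two-step scheme, its budgets, and the use
of a horizontal difference to create a vanishing moment come from \cite{EHR}.
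Deconvolution by the Gaussian is taken from \cite{HR}. The trapezoidal rule
after a change of variables is classical; for the substitution used here,
including a randomized version, see Suzuki, Hyv\"onen and Karvonen \cite{SHK}.
Random shifts go back to Cranley and Patterson \cite{CP}. The averaging
argument is Maurey's \cite{Pisier}, and it was combined with local
approximation by Makovoz \cite{Makovoz} and by Siegel and Xu \cite{SX}. Sums
over scales and directions like (\ref{eq:wedge}) are familiar from frame
theory \cite{dHGR,KKL}. We prove all that we need from these sources, and quote
only the construction and frame property of curvelets.

\subsection{Organization}

Section \ref{sec:setup} describes the scheme and states the full theorem with
two lemmas. Section \ref{sec:main} derives the theorems from the lemmas, which
are proved in sections \ref{sec:individual} and \ref{sec:adding}. The appendix
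checks the elementary properties of curvelets that we use. Throughout,
$\widehat F(\xi):=\int F(x)e^{-ix\cdot\xi}\dif x$, $\Sw$ is the Schwartz space
on $\Rr^2$, and $\Tt^2:=\Rr^2/\Zz^2$ has measure one.

\section{Algorithm and main results}\label{sec:setup}

\subsection{Curvelets and the class $\mathcal{C}_\alpha$}

A curvelet $\gamma\in\Dcurv$ is indexed by a scale $j=j(\gamma)\ge0$, a
direction $0\le\ell<L_j:=2^{\lfloor j/2\rfloor}$, and a point $k$ of a lattice
$Z_j$. Let $D_j:=\mathrm{diag}(2^j,L_j)$, let $R_{j,\ell}$ be the rotation by
$\pi\ell/L_j$, and define the unitary operators
$$V_{j,\ell}F:=(\det D_j)^{1/2}F(D_jR_{j,\ell}^*\,\cdot),\qquad
U_\gamma F:=V_{j,\ell}\bigl[F(\cdot-k)\bigr].$$
Then $\gamma=U_\gamma\gam^{(j)}$, where $\gam^{(j)}$ is the \emph{generator}
of scale $j$. Three properties matter.
\begin{itemize}
\item[(C1)] $\Dcurv$ is a Parseval frame \cite{CD}. Thus
$f=\sum_\gamma\langle f,\gamma\rangle\gamma$ for $f\in L_2$, and
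$\|\sum_\gamma a_\gamma\gamma\|_2\le\|a\|_{\ell_2}$.
\item[(C2)] The lattices $Z_j$ are rectangular, with mesh sizes bounded below
uniformly in $j$.
\item[(C3)] The functions $\widehat{\gam^{(j)}}$ are smooth and supported in
one compact set, and each derivative is bounded uniformly in $j$. For $j\ge4$
the support lies in $\{1\le|\xi_1|\le9\}$.
\end{itemize}
The last two are verified in the appendix. We order the expansion in (C1) as
$f=\sum_{n\ge1}\omega_n\gamma_n$ with $|\omega_1|\ge|\omega_2|\ge\cdots$, so
that $[f]_\alpha=\sup_n n^\alpha|\omega_n|$.

\subsection{The approximation scheme}

\textbf{Step I: individual curvelets.} Given $M\ge2$, we approximate
$\gam^{(j)}$ by a combination $\G^{(j)}_M$ of at most $M$ translates of
$\phi$. A curvelet $\gamma$ of scale $j$ is then approximated by the $M$-term
mixture
\begin{equation}\label{eq:G}
G_{\gamma,M}:=U_\gamma\G^{(j)}_M .
\end{equation}

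\textbf{Step II: budgets.} We keep the budgets of \cite{EHR}. Fix
$0<\beta<1$ and an integer $N_0\ge2$ (in \cite{EHR}, $N_0=3$). Let $m^*$ be the
largest of $1,2,4,\dots$ that is at most $(1-\beta)N_0^{-1/\beta}N$, with
$m^*:=0$ if there is none. Put
\begin{equation}\label{eq:budget}
N(n):=\Bigl\lfloor\bigl((1-\beta)N\,2^{-\lceil\log_2n\rceil}\bigr)^\beta\Bigr\rfloor,
\qquad 1\le n\le m^*.
\end{equation}
Since $n\le2^{\lceil\log_2n\rceil}\le\min(2n,m^*)$, we have $N(n)\ge N_0$ and,
for some $c=c(\beta,N_0)>0$,
\begin{equation}\label{eq:budgetfacts}
N(n)\ge c\,(N/n)^\beta,\qquad cN-1\le m^*\le(1-\beta)N .
\end{equation}
The total number of Gaussians is
$$\sum_{n\le m^*}N(n)\le\bigl((1-\beta)N\bigr)^\beta\sum_{n\le m^*}n^{-\beta}
\le\bigl((1-\beta)N\bigr)^\beta\,\frac{(m^*)^{1-\beta}}{1-\beta}\le N .$$

\subsection{The main result}

\begin{theorem}[{\cite[Theorem 2]{EHR}}]\label{thm:main}
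There are mixtures $\G^{(j)}_M$ as in Step I, depending only on $j$ and $M$,
with the following property. For all $\alpha>1/2$, $f\in\mathcal{C}_\alpha$ and
$N\ge1$, the $N$-term Gaussian mixture
$$\T_Nf:=\sum_{n=1}^{m^*}\omega_nG_{\gamma_n,N(n)}$$
defined by (\ref{eq:G}) and (\ref{eq:budget}) satisfies
$$\|f-\T_Nf\|_2\le C[f]_\alpha N^{1/2-\alpha},\qquad C=C(\alpha,\beta,N_0).$$
Neither $m^*$ nor the budgets $N(n)$ depend on $f$ or $\alpha$.
\end{theorem}

To state the two lemmas, let $\rho(x):=(1+|x|)^{-3}$ and
$g(x):=\frac{2}{\sqrt\pi}e^{-2|x|^2}$. Then $g*g=\phi$ and
$\widehat g(\xi)=\sqrt\pi\,e^{-|\xi|^2/8}$. With $v:=(\frac14,0)$, define the
filters
$$p_j:=g\quad(j<4),\qquad p_j:=g(\cdot+v)-g(\cdot-v)\quad(j\ge4).$$
For $j\ge4$ we have $\widehat{p_j}(\xi)=2i\sin(\xi_1/4)\,\widehat g(\xi)$.

\begin{lemma}[Individual errors]\label{lem:individual}
For $j\ge0$, $M\ge2$ and $s\in\Tt^2$ there is a linear combination
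$\G^{(j)}_{M,s}$ of at most $M$ translates of $\phi$ such that
$$\gam^{(j)}-\G^{(j)}_{M,s}=p_j*e_{j,M,s},$$
where $e_{j,M,s}(x)$ is measurable in $(x,s)$ and, for every $x$ and every
$K>0$,
$$|e_{j,M,s}(x)|\le C_KM^{-K}\rho(x),\qquad
\int_{\Tt^2}e_{j,M,s}(x)\dif s=0 .$$
The constant $C_K$ depends only on $K$.
\end{lemma}

The mixtures in Theorem \ref{thm:main} are $\G^{(j)}_M:=\G^{(j)}_{M,0}$.

\begin{lemma}[Sums of errors]\label{lem:adding}
If $\gamma$ ranges over a finite subset of $\Dcurv$, and $e_\gamma$ are
measurable functions with $|e_\gamma|\le b_\gamma\rho$ for some numbers
$b_\gamma$, then, with an absolute constant $C$,
$$\Bigl\|\sum_\gamma U_\gamma(p_{j(\gamma)}*e_\gamma)\Bigr\|_2^2
\le C\sum_\gamma b_\gamma^2 .$$
\end{lemma}

\section{Proof of the main theorem}\label{sec:main}

In this section constants may depend on $\alpha$, $\beta$ and $N_0$. By (C1)
and (\ref{eq:budgetfacts}), the part of $f$ that is not approximated satisfies
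\begin{equation}\label{eq:tail}
\Bigl\|\sum_{n>m^*}\omega_n\gamma_n\Bigr\|_2^2
\le[f]_\alpha^2\sum_{n>m^*}n^{-2\alpha}\le C[f]_\alpha^2N^{1-2\alpha}.
\end{equation}
For $n\le m^*$, write $j_n:=j(\gamma_n)$ and
$$E_n(s):=\omega_n\bigl(\gamma_n-U_{\gamma_n}\G^{(j_n)}_{N(n),s}\bigr)
=U_{\gamma_n}\bigl(p_{j_n}*\omega_ne_{j_n,N(n),s}\bigr).$$
Lemma \ref{lem:individual} with $K=\alpha/\beta$, together with
(\ref{eq:budgetfacts}), gives the same bound for every $n$:
\begin{equation}\label{eq:each}
|\omega_ne_{j_n,N(n),s}|\le C[f]_\alpha n^{-\alpha}(n/N)^\alpha\rho
=C[f]_\alpha N^{-\alpha}\rho .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
There are at most $N$ indices $n\le m^*$, so (\ref{eq:each}) and Lemma
\ref{lem:adding} give
$\|\sum_{n\le m^*}E_n(0)\|_2^2\le C[f]_\alpha^2N^{1-2\alpha}$. Since
$f-\T_Nf=\sum_{n\le m^*}E_n(0)+\sum_{n>m^*}\omega_n\gamma_n$, the theorem
follows from (\ref{eq:tail}).
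\end{proof}

Theorem \ref{thm:rate} is a consequence of Theorem \ref{thm:main}. If only the
rate is wanted, however, Lemma \ref{lem:adding} can be dropped.

\begin{proof}[Proof of Theorem \ref{thm:rate} from Lemma \ref{lem:individual} alone]
Because $U_{\gamma_n}$ is unitary and $\|p_j\|_1\le2\|g\|_1$, (\ref{eq:each})
gives $\|E_n(s)\|_2\le C[f]_\alpha N^{-\alpha}$. Also
$\int_{\Tt^2}E_n(s)\dif s=0$. Expand the square below; by Fubini's theorem the
cross terms vanish, and
$$\int_{(\Tt^2)^{m^*}}\Bigl\|\sum_{n\le m^*}E_n(s_n)\Bigr\|_2^2
\dif s_1\cdots\dif s_{m^*}
=\sum_{n\le m^*}\int_{\Tt^2}\|E_n(s)\|_2^2\dif s
\le C[f]_\alpha^2N^{1-2\alpha}.$$
Choose $(s_n)$ at which the integrand does not exceed its mean. By
(\ref{eq:tail}), the mixture
$\sum_{n\le m^*}\omega_nU_{\gamma_n}\G^{(j_n)}_{N(n),s_n}$ is as required.
\end{proof}

\begin{remark}
The second proof uses neither the lattices, nor the parabolic scaling, nor the
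last sentence of (C3): for its purposes one may take $p_j=g$ at all scales.
\end{remark}

\subsection{Cartoon functions}

The coefficients of a cartoon function satisfy
$|\omega_n|\le Cn^{-3/2}\log^{3/2}(n+1)$ \cite[Theorem 1.2]{CD}. For such $f$,
both (\ref{eq:tail}) and (\ref{eq:each}) hold with $\alpha=3/2$ and with
$C\log^{3/2}(N+1)$ in place of $[f]_\alpha$. We thus recover the estimate
$\|f-\T_Nf\|_2\le CN^{-1}\log^{3/2}(N+1)$ of \cite{EHR} as well.

\section{Approximation of individual curvelets}\label{sec:individual}

\subsection{The trapezoidal rule}

For $h\in\Sw$ define a function on $\Tt^2$ by
$$h^\circ(t):=\pi^2(1+y_1^2)(1+y_2^2)\,h(y),\qquad
y=(\tan\pi t_1,\tan\pi t_2),$$
with $h^\circ:=0$ where either tangent has a pole. For $m\ge1$ and
$s\in\Tt^2$, let
$$Q_{m,s}h:=m^{-2}\sum_{k\in\{0,\dots,m-1\}^2}h^\circ(s+k/m).$$
This is a linear combination of at most $m^2$ point values of $h$, with nodes
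and weights that depend only on $m$ and $s$.

\begin{lemma}\label{lem:rule}
Let $h$ range over a bounded subset of $\Sw$, and let $r\ge3$. Then, uniformly
in $h$, $m$ and $s$,
$$\Bigl|Q_{m,s}h-\int_{\Rr^2}h\Bigr|\le C_rm^{-r},\qquad\text{and}\qquad
\int_{\Tt^2}Q_{m,s}h\dif s=\int_{\Rr^2}h .$$
\end{lemma}

\begin{proof}
Viewed as a function of $y$, $h^\circ$ ranges over a bounded subset of $\Sw$.
The operators $\partial/\partial t_i=\pi(1+y_i^2)\,\partial/\partial y_i$ map
bounded subsets of $\Sw$ to bounded subsets. Hence each $t$-derivative of
$h^\circ$ is uniformly bounded, and tends to zero at the poles, where
$|y|\to\infty$. So $h^\circ\in C^\infty(\Tt^2)$, and its Fourier coefficients
obey $|a_\kappa|\le C_r|\kappa|^{-r}$ for $\kappa\ne0$. A change of variables
gives $a_0=\int_{\Rr^2}h$. Averaging over the points $k/m$ removes all
frequencies outside $m\Zz^2$, so
$$Q_{m,s}h-\int_{\Rr^2}h
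=\sum_{\kappa\in\Zz^2\setminus\{0\}}a_{m\kappa}e^{2\pi im\kappa\cdot s}.$$
Both assertions follow.
\end{proof}

\subsection{Proof of Lemma \ref{lem:individual}}

\begin{proof}
Define $u_j$ by
$\widehat{u_j}:=\widehat{\gam^{(j)}}/(\widehat{p_j}\,\widehat g)$ on the
support of $\widehat{\gam^{(j)}}$, and $\widehat{u_j}:=0$ elsewhere. The
denominator is one of two fixed smooth functions. For $j<4$ it has no zeros,
and for $j\ge4$ it has none with $1\le|\xi_1|\le9$, because $9/4<\pi$. By (C3),
the $u_j$ form a bounded subset of $\Sw$, and
$$\gam^{(j)}=p_j*(g*u_j),\qquad (g*u_j)(x)=\int_{\Rr^2}h_{j,x},
\qquad h_{j,x}(y):=u_j(y)\,g(x-y).$$
With $m:=\lfloor\sqrt{M/2}\rfloor\ge1$, set
$$q(x):=Q_{m,s}h_{j,x},\qquad \G^{(j)}_{M,s}:=p_j*q,\qquad
e_{j,M,s}:=g*u_j-q .$$
Then $\gam^{(j)}-\G^{(j)}_{M,s}=p_j*e_{j,M,s}$. The function $q$ combines at
most $m^2$ translates of $g$, and $p_j*g$ combines at most two translates of
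$\phi$. So $\G^{(j)}_{M,s}$ uses at most $2m^2\le M$ translates of $\phi$.

By Leibniz' rule and the inequality $1+|x|\le(1+|y|)(1+|x-y|)$, the functions
$h_{j,x}/\rho(x)$, with $j\ge0$ and $x\in\Rr^2$, form a bounded subset of
$\Sw$. Lemma \ref{lem:rule} now shows that $e_{j,M,s}(x)$ has mean zero in $s$
and is at most $C_rm^{-r}\rho(x)$ in modulus. Since $m\ge\sqrt{M/8}$, it
remains to take $r\ge\max(3,2K)$.
\end{proof}

\section{Adding the errors}\label{sec:adding}

\begin{proof}[Proof of Lemma \ref{lem:adding}]
Write $e_{j,\ell,k}$ and $b_{j,\ell,k}$ for $e_\gamma$ and $b_\gamma$, with the
value zero for curvelets that do not occur.

\emph{Positions.} Let
$H_{j,\ell}:=\sum_{k\in Z_j}e_{j,\ell,k}(\cdot-k)$. By Cauchy--Schwarz,
$$|H_{j,\ell}(x)|^2\le\Bigl(\sum_{k\in Z_j}\rho(x-k)\Bigr)
\Bigl(\sum_{k\in Z_j}b_{j,\ell,k}^2\,\rho(x-k)\Bigr).$$
The first factor is uniformly bounded by (C2). Integrating, we get
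$\|H_{j,\ell}\|_2^2\le C\sum_kb_{j,\ell,k}^2$.

\emph{Scales and directions.} The function to be estimated is
$F:=\sum_{j,\ell}V_{j,\ell}(p_j*H_{j,\ell})$, and
$$\widehat F(\xi)=\sum_{j,\ell}\widehat{p_j}(D_j^{-1}R_{j,\ell}^*\xi)\,
\widehat{V_{j,\ell}H_{j,\ell}}(\xi).$$
Cauchy--Schwarz and Plancherel's theorem give
$\|F\|_2^2\le\Theta\sum_{j,\ell}\|H_{j,\ell}\|_2^2$, where
\begin{equation}\label{eq:wedge}
\Theta:=\sup_{\xi\ne0}\ \sum_{j\ge0}\ \sum_{0\le\ell<L_j}
\bigl|\widehat{p_j}(D_j^{-1}R_{j,\ell}^*\xi)\bigr|^2 .
\end{equation}
It remains to show that $\Theta<\infty$.

The six terms with $j<4$ are bounded. For $j\ge4$ we have
$|\widehat{p_j}(\eta)|^2\le\eta_1^2e^{-|\eta|^2/4}$. Fix such a $j$, let
$\theta$ be the polar angle of $\xi$, and put $L:=L_j$, $t:=2^{-j}|\xi|$ and
$z:=L\theta/\pi$. Then
$$\eta:=D_j^{-1}R_{j,\ell}^*\xi
=t\bigl(\cos\theta_\ell,\ (2^j/L)\sin\theta_\ell\bigr),
\qquad\theta_\ell:=\pi(z-\ell)/L .$$
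Let $n_\ell$ be an integer nearest to $z$ among those congruent to $\ell$
modulo $L$. The $n_\ell$ are distinct. Since $|z-n_\ell|\le L/2$, we have
$L|\sin\theta_\ell|\ge2|z-n_\ell|$. As $2^j/L\ge L\ge2$, it follows that
$$|\eta_1|\le t,\qquad
|\eta|^2\ge t^2\bigl(1+\tfrac12L^2\sin^2\theta_\ell\bigr)
\ge t^2+2t^2(z-n_\ell)^2 .$$
The sum of a Gaussian over the integers is at most its maximum plus its
integral. Hence scale $j$ contributes to (\ref{eq:wedge}) at most
$$t^2e^{-t^2/4}\sum_{n\in\Zz}e^{-t^2(z-n)^2/2}
\le t^2e^{-t^2/4}\bigl(1+\sqrt{2\pi}/t\bigr)\le C\min(t,1/t).$$
As $j$ varies, $t$ runs through a geometric progression of ratio $1/2$, so
these bounds sum to at most $4C$.
\end{proof}

\appendix
\section{Appendix: Curvelets}

We verify (C2) and (C3) for the curvelets of \cite{CD}, in the parametrization
of \cite{EHR}. Each generator has a smooth, compactly supported Fourier
transform and each $Z_j$ is rectangular, so only $j\ge4$ needs attention.
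Write $L:=L_j\ge4$ and $\delta:=L/2^j$. Then $0<\delta\le1$ and
$L\delta\in\{\frac12,1\}$.

The construction starts from smooth windows $w$ and $\nu$, supported in
$[\frac{2\pi}3,\frac{8\pi}3]$ and $[-\pi,\pi]$ respectively. In polar
coordinates with $-\frac\pi2\le\theta<\frac{3\pi}2$, let
$$\chi_j:=w(2^{-j}r)\bigl[\nu(L\theta)+\nu(L(\theta-\pi))\bigr].$$
Up to a fixed normalizing factor in the first formula,
$$\widehat{\gam^{(j)}}(\xi)=(\varepsilon_1\varepsilon_2)^{-1/2}\chi_j(D_j\xi),
\qquad Z_j=\tfrac{2\pi}{\varepsilon_1}\Zz\times\tfrac{2\pi}{\varepsilon_2}\Zz,$$
where $\varepsilon_1=\frac{4\pi}3(4-\cos\frac\pi L)$ and
$\varepsilon_2=\frac{16\pi}{3\delta}\sin\frac\pi L$. (Our $Z_j$ is the grid of
\cite{EHR} multiplied by $D_j$.) Since $2\le L\sin\frac\pi L\le\pi$, both
$\varepsilon_1$ and $\varepsilon_2$ are bounded above and away from zero. This
gives (C2).

We have $D_j\xi=2^j(\xi_1,\delta\xi_2)$. On the support of
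$\widehat{\gam^{(j)}}$, the point $(\xi_1,\delta\xi_2)$ has modulus in
$[\frac{2\pi}3,\frac{8\pi}3]$ and makes an angle of at most
$\frac\pi L\le\frac\pi4$ with the horizontal axis. Therefore
$$1\le\tfrac{\sqrt2\,\pi}3\le|\xi_1|\le\tfrac{8\pi}3\le9,\qquad
|\xi_2|\le\tfrac{8\pi^2}{3L\delta}\le\tfrac{16\pi^2}3 .$$
Finally, for $\xi_1\ne0$ the angular window is evaluated at
$L\arctan(\delta\xi_2/\xi_1)$, so
$$\chi_j(D_j\xi)=w\Bigl(\sqrt{\xi_1^2+\delta^2\xi_2^2}\Bigr)\,
\nu\Bigl(L\delta\int_0^{\xi_2/\xi_1}\frac{\mathrm{d}\tau}{1+\delta^2\tau^2}\Bigr).$$
For either value of the factor $L\delta$, the right side is a smooth function
of $(\xi,\delta)$ on $\{\xi_1\ne0\}\times[0,1]$. By compactness, each of its
$\xi$-derivatives is bounded uniformly in $j$ on the set above. This gives
(C3).

\end{document}
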